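\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Emin{\mathcal E^1_{\mathrm{min}}(\mathbb C)}
\newcommand\Arg{\operatorname{Arg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf The Segal--Bargmann transform for the Meixner class:\\
a short proof from the three-term recurrence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent Each of the gamma, negative binomial and Meixner distributions has a
generalized Segal--Bargmann transform, which sends its monic orthogonal
polynomials to the monomials in a Fock space of entire functions. Kodsueb and
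Lytvynov (2025) expressed this transform and its nonlinear coherent states as
integrals against a complex Poisson measure. Their proof uses normal ordering in
a generalized Weyl algebra, an auxiliary Hilbert space of Newton series, and
analytic continuation in the parameter of the distribution. We prove their three
representation theorems in full by means of one polynomial identity. The
identity is the same for all three distributions, and it is obtained by adding
two consecutive lines of the three-term recurrence.
}

\section{Introduction}

The Segal--Bargmann transform turns an expansion in orthogonal polynomials into
a Taylor series. In the classical case \cite{Bargmann}, it is the unitary map
from the $L^2$-space of the Gaussian distribution onto a Fock space of entire
functions that takes the $n$th monic Hermite polynomial to $z^n$. Its value at a
real point $z$ is the integral of the given function against the Gaussian
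distribution shifted by $z$. A transform for the Poisson distribution and the
Charlier polynomials was introduced by Asai, Kubo and Kuo \cite{AKK}, see also
\cite{KL2}.

Meixner's list \cite{Meixner} of orthogonal Sheffer sequences contains three
more families; see \cite{Holtz} for a recent account. They are given by
$s_{-1}=0$, $s_0=1$ and
\begin{equation}\label{rec}
xs_n(x)=s_{n+1}(x)+\big((\alpha+\beta)n+l\big)s_n(x)
+n\big(\sigma+\eta(n-1)\big)s_{n-1}(x)
\end{equation}
for $n\in\N_0=\{0,1,2,\dots\}$, where $\sigma>0$ and $\eta=\alpha\beta>0$.
Throughout, we write
\[
\kappa=\sigma/\eta,\qquad (w)^{(n)}=w(w+1)\dotsm(w+n-1),\qquad
(w\mid-\eta)_n=\eta^n(w/\eta)^{(n)}.
\]
The polynomials $s_n$ have real coefficients and form an orthogonal basis of
$L^2(X_{\alpha,\beta},\mu_{\alpha,\beta,\sigma})$, where the probability measure
$\mu_{\alpha,\beta,\sigma}$ is one of the following. If $\alpha=\beta>0$ and
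$l=\sigma/\alpha$, it is the gamma distribution on
$X_{\alpha,\beta}=(0,\infty)$,
\begin{equation}\label{gamma}
\mu_{\alpha,\alpha,\sigma}(dx)
=\frac{x^{\kappa-1}e^{-x/\alpha}}{\alpha^\kappa\,\Gamma(\kappa)}\,dx.
\end{equation}
If $\alpha>\beta>0$ and $l=\sigma/\alpha$, it is the negative binomial
distribution on $X_{\alpha,\beta}=(\alpha-\beta)\N_0$,
\begin{equation}\label{pascal}
\mu_{\alpha,\beta,\sigma}\big(\{(\alpha-\beta)n\}\big)
=\Big(1-\frac\beta\alpha\Big)^{\kappa}\Big(\frac\beta\alpha\Big)^n\,
\frac{(\kappa)^{(n)}}{n!}.
\end{equation}
If $\Re(\alpha)\ge0$, $\Im(\alpha)>0$, $\beta=\overline\alpha$ and $l=0$, it is
the Meixner distribution on $X_{\alpha,\beta}=\R$, whose density is proportional
to
\[
e^{\vartheta x/\Im(\alpha)}\,
\bigg|\Gamma\bigg(\frac{i(x+\beta\kappa)}{2\Im(\alpha)}\bigg)\bigg|^2,
\qquad \vartheta=\frac\pi2-\Arg(\alpha).
\]

The corresponding transform $\mathbb S\colon s_n\mapsto z^n$ was considered by
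Feinsilver \cite{Feinsilver} and Asai \cite{Asai}. Kodsueb and Lytvynov
\cite[Theorem~3.1]{KL} showed that its kernel is an explicit integral against
the complex Poisson measure
\[
\pi_\zeta=e^{-\zeta}\sum_{k=0}^\infty\frac{\zeta^k}{k!}\,\delta_k,
\qquad\zeta\in\CC.
\]
They also proved that $\mathbb S$ itself is a Poisson average of integrals
against the measures $\mu_{\alpha,\beta,\sigma+\eta k}$, with a complex shift of
the argument in the Meixner case \cite[Theorems~3.3 and~3.4]{KL}. The purpose of
this paper is to give a simpler proof of these three theorems.

In \cite{KL}, the operator $\mathbb S$ is factored through a Hilbert space of
Newton series. The first factor is computed on monomials by normal ordering in a
generalized Weyl algebra and identities for Stirling numbers. The result is then
continued analytically in $\sigma$ and extended to $L^2$. This requires separate
estimates for each distribution, among them uniform bounds for the gamma
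function in vertical strips. Grabiner's theorem on Sheffer expansions of entire
functions \cite{Grabiner} is used as well.

There is also a classical route to the kernel. Up to a change of variables and
Kummer's transformation, the three formulas for it are the confluent
hypergeometric generating functions of the Laguerre, Meixner and
Meixner--Pollaczek polynomials \cite[Sections~9.12, 9.10 and~9.7]{KLS}. Such
formulas were used to evaluate the coherent states of Barut and Girardello
\cite{BG} in \cite{AJNW,BD}, see also \cite{Feinsilver}. Quoting them amounts to
quoting the result. Their usual derivation first finds a hypergeometric
expression for each family and then rearranges a double series. After that, the
representation with a complex shift would still have to be proved.

Our strategy is as follows. For a suitable normalization $u_n$ of $s_n$, the
sums $u_n+u_{n+1}$ satisfy the same recurrence as the $u_n$, with $(\sigma,l)$
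replaced by $(\sigma+\eta,l+\beta)$. Repeating this $k$ times gives the identity
\eqref{key} below. Its case $n=0$ is the formula for the kernel, and its
integral against $\mu_{\alpha,\beta,\sigma}$ is the change of measure with a
complex shift. The proof needs no explicit expression for the polynomials, their
Sheffer generating function or the moments, and it does not use the Meixner
density. The only analysis consists of the Cauchy--Schwarz inequality, Cauchy's
estimate for Taylor coefficients, and dominated convergence. The identity itself
is of a classical type, see Remark~\ref{credit}. Our contribution is the
observation that it is enough to prove all three theorems. We neither use nor
reprove the other results of \cite{KL}, such as those on Newton series and
normal ordering.

Section~\ref{spaces} introduces the function spaces. Section~\ref{main} states
the theorems and the identity, and Section~\ref{proofs} contains their proofs.

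\section{The spaces $\mathbb F_{\eta,\sigma}(\CC)$ and $\Emin$}\label{spaces}

We abbreviate $\mu=\mu_{\alpha,\beta,\sigma}$ and write $\|\cdot\|$ for the norm
of $L^2(\mu)$. By \eqref{rec}, the integral $\int xs_ns_{n-1}\,d\mu$ equals both
$\|s_n\|^2$ and $n(\sigma+\eta(n-1))\|s_{n-1}\|^2$ for $n\ge1$. Hence
\begin{equation}\label{norm}
\|s_n\|^2=n!\,(\sigma\mid-\eta)_n\ge(c^n\,n!)^2,\qquad
c=\sqrt{\min\{\sigma,\eta\}}.
\end{equation}
The Fock space $\mathbb F_{\eta,\sigma}(\CC)$ is the Hilbert space of entire
functions $\sum_nf_nz^n$ with finite squared norm
$\sum_n|f_n|^2\,n!\,(\sigma\mid-\eta)_n$.

The space $\Emin$ of entire functions of order at most one and minimal type
consists of all entire $f$ such that
\[
\|f\|_t=\sup_{z\in\CC}|f(z)|\,e^{-t|z|}<\infty\quad\text{for every }t>0.
\]
Its topology is generated by these norms. The two standard estimates below are
needed only for Theorem~\ref{thm3}. The first is the usual analytic vector bound
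for a Jacobi matrix, cf.\ \cite[Section~X.6]{RS}.

\begin{lemma}\label{est}
{\rm(i)} There is $M>0$, depending on $\alpha,\beta,\sigma$, such that
$\|x^m\|\le M^m\,m!$ for all $m\in\N_0$. Consequently, $e^{t|x|}\in L^2(\mu)$
for $0<t<1/M$.

{\rm(ii)} Let $f(z)=\sum_ma_mz^m\in\Emin$ and $p_N(z)=\sum_{m\le N}a_mz^m$.
Then, for all $t>0$,
\begin{equation}\label{taylor}
|a_m|\le\|f\|_t\,\frac{(et)^m}{m!},\qquad |p_N(z)|\le\|f\|_t\,e^{et|z|}.
\end{equation}
Consequently, $f\in L^2(\mu)$ and $p_N\to f$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
(i) By \eqref{rec} and \eqref{norm}, multiplication by $x$ acts on the
orthonormal basis $(s_n/\|s_n\|)$ by a tridiagonal matrix whose entries in the
$n$th column are $O(n+1)$. So there is $M$ such that $\|xp\|\le Mm\|p\|$
whenever $\deg p<m$. Induction gives the first claim, and the triangle
inequality gives $\|e^{t|x|}\|\le\sum_m(tM)^m$.

(ii) For $m\ge1$, Cauchy's estimate on the circle $|z|=m/t$ gives
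$|a_m|\le\|f\|_t(et/m)^m$. Since $m!\le m^m$ and $|a_0|\le\|f\|_t$, we get
\eqref{taylor}. The last claim follows from (i) by dominated convergence.
\end{proof}

\section{Main results}\label{main}

Let $\alpha,\beta,\sigma,l$ be as in one of the three cases of the Introduction.
The generalized Segal--Bargmann transform is the unitary operator
$\mathbb S\colon L^2(\mu)\to\mathbb F_{\eta,\sigma}(\CC)$ with
$(\mathbb Ss_n)(z)=z^n$. The following statements are Theorems~3.1, 3.3 and~3.4
of \cite{KL}.

\begin{theorem}\label{thm1}
For each $z\in\CC$, the series
\begin{equation}\label{E}
\mathbb E(x,z)=\sum_{n=0}^\infty\frac{z^n}{n!\,(\sigma\mid-\eta)_n}\,s_n(x)
\end{equation}
converges at every $x\in X_{\alpha,\beta}$ and in $L^2(\mu)$, and
\begin{equation}\label{kernel}
(\mathbb Sf)(z)=\int_{X_{\alpha,\beta}}f(x)\,\mathbb E(x,z)\,\mu(dx),
\qquad f\in L^2(\mu).
\end{equation}
If $\alpha=\beta>0$, then for $x>0$,
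\begin{equation}\label{E1}
\mathbb E(x,z)=\int_{\N_0}\frac{(x/\alpha)^\xi}{(\kappa)^{(\xi)}}\,
\pi_{z/\alpha}(d\xi).
\end{equation}
If $\alpha>\beta>0$, then for $n\in\N_0$,
\begin{equation}\label{E2}
\mathbb E\big((\alpha-\beta)n,z\big)=\int_{\N_0}\Big(1-\frac\beta\alpha\Big)^\xi\,
\frac{(\sigma+\eta\xi\mid-\eta)_n}{(\sigma\mid-\eta)_n}\,\pi_{z/\beta}(d\xi).
\end{equation}
If $\Re(\alpha)\ge0$, $\Im(\alpha)>0$, $\beta=\overline\alpha$, and
$\vartheta=\frac\pi2-\Arg(\alpha)$, then for $x\in\R$,
\begin{equation}\label{E3}
\mathbb E(x,z)=\int_{\N_0}
\frac{(2\cos\vartheta)^\xi\,e^{i\vartheta\xi}}{(\kappa)^{(\xi)}}
\bigg(-\frac{ix}{2\Im(\alpha)}-\frac{i\sigma\alpha}{2\eta\Im(\alpha)}\bigg)^{(\xi)}
\pi_{z/\beta}(d\xi).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha\ge\beta>0$ and $z\in\CC$. Define a complex measure on
$X_{\alpha,\beta}$ by
\[
\rho_z(dx)=\int_{\N_0}\mu_{\alpha,\beta,\sigma+\eta\xi}(dx)\,\pi_{z/\beta}(d\xi).
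\]
Then every $f\in L^2(\mu)$ is $\rho_z$-integrable, and
$(\mathbb Sf)(z)=\int f\,d\rho_z$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\Re(\alpha)\ge0$, $\Im(\alpha)>0$, $\beta=\overline\alpha$. Then
$\mathbb S$ maps $\Emin$ continuously into itself, and for $f\in\Emin$ and
$z\in\CC$,
\begin{equation}\label{shiftformula}
(\mathbb Sf)(z)=\int_{\N_0}\int_\R f(x+\beta\xi)\,
\mu_{\alpha,\beta,\sigma+\eta\xi}(dx)\,\pi_{z/\beta}(d\xi).
\end{equation}
For $z=\beta r$ with $r>0$, the outer measure is the ordinary Poisson
distribution $\pi_r$.
\end{theorem}

All three theorems will follow from one lemma. Put
\begin{equation}\label{uq}
u_n(x)=\frac{\beta^ns_n(x)}{(\sigma\mid-\eta)_n},\qquad
q_k(x)=\prod_{j=0}^{k-1}\bigg(1+\beta\,\frac{x-l-\beta j}{\sigma+\eta j}\bigg),
\qquad n,k\in\N_0,
\end{equation}
so that $u_0=q_0=1$. Formulas \eqref{rec} and \eqref{uq} define a polynomial
$u_n$ of degree $n$ for any $\sigma>0$ and any complex $l$. We denote by
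$u_n^{[k]}$ the polynomial obtained when $(\sigma,l)$ is replaced by
$(\sigma+\eta k,\,l+\beta k)$.

\begin{lemma}\label{keylemma}
For all $k,n\in\N_0$,
\begin{equation}\label{key}
\sum_{j=0}^k\binom kj u_{n+j}=q_k\,u_n^{[k]}.
\end{equation}
\end{lemma}

\begin{remark}\label{credit}
For $k=1$, identity \eqref{key} is an instance of Christoffel's formula for
kernel polynomials \cite[Chapter~I, Section~7]{Chihara}. In the gamma case it is
the familiar contiguity relation
$xL_n^{(\kappa)}=(n+\kappa)L_n^{(\kappa-1)}-(n+1)L_{n+1}^{(\kappa-1)}$. The
computation that proves it is a Darboux transformation, that is, an interchange
of two bidiagonal factors of a Jacobi matrix, see e.g.\ \cite{BM}. The factors
in question are the operators $U$ and $V$ of \cite{KL}, with the roles of
$\alpha$ and $\beta$ exchanged. The polynomial $q_k(x)$ occurs in \cite{KL} as
the value $\mathcal E(x,\beta k)$ of an auxiliary kernel, which is computed
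there as a quotient of densities.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma~\ref{keylemma}}

Fix $x\in\CC$ and put $y=\sigma+\beta(x-l)$. Multiplying \eqref{rec} by
$\beta^{n+1}/(\sigma\mid-\eta)_n$ gives
\[
\beta(x-l)u_n=(\sigma+\eta n)u_{n+1}+(\eta+\beta^2)nu_n+\beta^2nu_{n-1},
\]
that is,
\begin{equation}\label{urec}
yu_n=(\sigma+\eta n)(u_{n+1}+u_n)+\beta^2n(u_n+u_{n-1}),\qquad n\in\N_0.
\end{equation}
In terms of $v_n=u_n+u_{n+1}$, this reads
$yu_n=(\sigma+\eta n)v_n+\beta^2nv_{n-1}$. In particular, $v_0=y/\sigma$. Add
the lines with indices $n$ and $n+1$, and then add $(\eta-\beta^2)v_n$ to both
sides:
\[
(y+\eta-\beta^2)v_n=(\sigma+\eta+\eta n)(v_{n+1}+v_n)+\beta^2n(v_n+v_{n-1}),
\qquad n\in\N_0.
\]
This is \eqref{urec} with $(\sigma,l)$ replaced by $(\sigma+\eta,l+\beta)$. Its
solution is determined by $v_0$, because the coefficient of $v_{n+1}$ never
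vanishes and that of $v_{-1}$ is zero. Therefore $v_n=v_0u_n^{[1]}$, or
\[
u_n+u_{n+1}=\Big(1+\beta\,\frac{x-l}\sigma\Big)u_n^{[1]}.
\]
Let $T$ denote the shift $n\mapsto n+1$ of the lower index. Applying the last
formula successively with the parameters $(\sigma+\eta j,l+\beta j)$,
$j=0,\dots,k-1$, we get $(1+T)^ku_n=q_ku_n^{[k]}$, which is \eqref{key}. \qed

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm1}]
{\it Step 1.} For $n=0$, identity \eqref{key} says that
\begin{equation}\label{binom}
q_k=\sum_{j=0}^k\binom kju_j.
\end{equation}
Equivalently, as formal power series in $\zeta$,
\[
\sum_{n=0}^\infty u_n(x)\frac{\zeta^n}{n!}
=e^{-\zeta}\sum_{k=0}^\infty q_k(x)\frac{\zeta^k}{k!}.
\]
For fixed $x$, the factors of $q_k(x)$ in \eqref{uq} are bounded in $j$. So the
right-hand side is an entire function of $\zeta$, and the left-hand side is its
Taylor series. At $\zeta=z/\beta$, this series is \eqref{E}. Thus \eqref{E}
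converges pointwise, and
\begin{equation}\label{Eq}
\mathbb E(x,z)=\int_{\N_0}q_\xi(x)\,\pi_{z/\beta}(d\xi).
\end{equation}

{\it Step 2.} By \eqref{norm}, the series \eqref{E} is the orthogonal series
$\sum_nz^ns_n/\|s_n\|^2$, and $\sum_n|z|^{2n}/\|s_n\|^2<\infty$. Hence it also
converges in $L^2(\mu)$. Integrating it term by term against $f=\sum_nf_ns_n$
gives $\sum_nf_nz^n$, which proves \eqref{kernel}.

{\it Step 3.} It remains to write out $q_k$. Since $\eta=\alpha\beta$ and
$\sigma=\alpha\beta\kappa$,
\[
q_k(x)=\frac1{\alpha^k(\kappa)^{(k)}}
\prod_{j=0}^{k-1}\big(x-l+\alpha\kappa+(\alpha-\beta)j\big).
\]
If $\alpha=\beta>0$, then $l=\alpha\kappa$ and
\begin{equation}\label{q1}
q_k(x)=\frac{(x/\alpha)^k}{(\kappa)^{(k)}}.
\end{equation}
If $\alpha>\beta>0$, then $l=\beta\kappa$ and
\begin{equation}\label{q2}
q_k\big((\alpha-\beta)n\big)
=\Big(1-\frac\beta\alpha\Big)^k\frac{(\kappa+n)^{(k)}}{(\kappa)^{(k)}}
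=\Big(1-\frac\beta\alpha\Big)^k\frac{(\kappa+k)^{(n)}}{(\kappa)^{(n)}},
\end{equation}
as both fractions equal $(\kappa)^{(n+k)}/[(\kappa)^{(n)}(\kappa)^{(k)}]$. In
the Meixner case, $l=0$ and
\[
q_k(x)=\frac{(1-\beta/\alpha)^k}{(\kappa)^{(k)}}
\Big(\frac{x+\alpha\kappa}{\alpha-\beta}\Big)^{(k)},
\]
where $\alpha-\beta=2i\Im(\alpha)$ and
$1-\beta/\alpha=1+e^{2i\vartheta}=2e^{i\vartheta}\cos\vartheta$. Substituting
these expressions into \eqref{Eq} gives \eqref{E1}--\eqref{E3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Multiplying \eqref{gamma} by \eqref{q1}, and \eqref{pascal} by \eqref{q2}, we
see that $q_k\,\mu=\mu_{\alpha,\beta,\sigma+\eta k}$. In particular, each $q_k$
has norm one in $L^1(\mu)$. Since $\pi_{z/\beta}$ has finite total variation,
the series \eqref{Eq} converges in $L^1(\mu)$, and so
$\rho_z=\mathbb E(\cdot,z)\,\mu$. As $\mathbb E(\cdot,z)\in L^2(\mu)$, the
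theorem follows from \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
{\it Step 1.} For $f\in L^2(\mu)$, Theorem~\ref{thm1} gives the everywhere
convergent expansion
$(\mathbb Sf)(\beta\zeta)=\sum_n\frac{\zeta^n}{n!}\int fu_n\,d\mu$. By
\eqref{binom}, its Cauchy product with $e^\zeta$ is the absolutely convergent
series $\sum_k\frac{\zeta^k}{k!}\int fq_k\,d\mu$. Hence
\[
(\mathbb Sf)(z)=\int_{\N_0}\bigg(\int fq_\xi\,d\mu\bigg)\pi_{z/\beta}(d\xi).
\]
So \eqref{shiftformula} will follow once we show, for each $k\in\N_0$ and
$f\in\Emin$, that
\begin{equation}\label{change}
\int_\R fq_k\,d\mu=\int_\R f(x+\beta k)\,\mu_{\alpha,\beta,\sigma+\eta k}(dx).
\end{equation}

{\it Step 2.} Take $f=u_n^{[k]}$. Since $\int u_m\,d\mu=\delta_{m,0}$, identity
\eqref{key} shows that the left-hand side of \eqref{change} is $\delta_{n,0}$.
The substitution $x\mapsto x+\beta k$ in \eqref{rec} cancels the increment
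$\beta k$ of $l$. Thus $u_n^{[k]}(x+\beta k)$ is the polynomial $u_n(x)$ with
parameters $(\sigma+\eta k,0)$, which is an $n$th orthogonal polynomial of
$\mu_{\alpha,\beta,\sigma+\eta k}$. So the right-hand side is $\delta_{n,0}$ as
well. As $\deg u_n^{[k]}=n$, this proves \eqref{change} for all polynomials.

Now let $f\in\Emin$ and apply \eqref{change} to its Taylor polynomials $p_N$. We
may let $N\to\infty$ on the left because $p_N\to f$ in $L^2(\mu)$. On the right
we use dominated convergence: by \eqref{taylor},
\[
|p_N(x+\beta k)|\le\|f\|_t\,e^{et|\beta|k}\,e^{et|x|},
\]
and for small $t$ this bound is integrable, by Lemma~\ref{est}\,(i) with
$\sigma+\eta k$ in place of~$\sigma$.

{\it Step 3.} It remains to prove continuity. Let $c$ be as in \eqref{norm} and
let $0<\varepsilon\le1/c$. The coefficient of $s_n$ in the expansion of $x^m$
vanishes for $n>m$. By the Cauchy--Schwarz inequality, its modulus is at most
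$\|x^m\|/\|s_n\|$. Hence, by \eqref{norm} and Lemma~\ref{est}\,(i),
\[
|(\mathbb Sx^m)(z)|\le M^mm!\sum_{n=0}^m\frac{|z|^n}{c^nn!}
\le m!\,\Big(\frac M{c\varepsilon}\Big)^me^{\varepsilon|z|}.
\]
Let $f(z)=\sum_ma_mz^m\in\Emin$. By Lemma~\ref{est}\,(ii) and \eqref{kernel}, we
have $(\mathbb Sf)(z)=\sum_ma_m(\mathbb Sx^m)(z)$. Using \eqref{taylor} with
$t=c\varepsilon/(2eM)$, we obtain
\[
\|\mathbb Sf\|_\varepsilon
\le\|f\|_t\sum_{m=0}^\infty\Big(\frac{etM}{c\varepsilon}\Big)^m=2\|f\|_t.
\]
The norms $\|\cdot\|_\varepsilon$ with $0<\varepsilon\le1/c$ determine $\Emin$
and its topology, so $\mathbb S$ maps this space continuously into itself.
\end{proof}

\end{document}
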